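\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\one}{\mathbf 1}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rank}{rank}

\title{Scaling Limits and Homotopy Types of\\ Preferential Attachment Clique Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the clique complexes of affine preferential attachment graphs in which each node sends $m$ edges. Siu determined the orders of magnitude of their Betti numbers and conjectured that, after division by their means, these converge to power laws. We prove that they converge, almost surely and in every $L^p$, and we identify the limits. We also show that the limits are never power laws: in every dimension $q\ge2$ the tail is $\exp(-\Theta(y^\gamma))$ with an explicit $\gamma\ge1$. We then classify the homotopy types of the infinite complex for all parameters. For an explicit $r$, the types that occur are exactly the wedges of infinitely many $r$-spheres with a finite $(r-1)$-connected complex of dimension at most $m/2$, and each occurs with positive probability.
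\end{abstract}

\section{Introduction}

Preferential attachment \cite{BA} is a standard model for networks with hubs. Nodes arrive one by one, and each sends $m$ edges to older nodes, choosing them with probability proportional to their degree plus a constant $\delta>-m$. Filling in every clique of the graph on the first $T$ nodes gives a simplicial complex $X_T$, whose topology records the higher-order connectivity of the network. We write $X_\infty$ for the union of these complexes. Their behavior is governed by $m$ and by the exponent
\[
x=\frac{m+\delta}{2m+\delta}\in(0,1),
\]
which is small when the preference for hubs is strong.

\subsection{Betti Numbers and Homotopy-Connectedness}

Let $q\ge2$ and $m\ge2q$. Siu, Samorodnitsky, Yu and He \cite{SSYH} showed that the mean of the Betti number $\beta_q(X_T)$ has order $T^{1-2qx}$ if $x<\frac1{2q}$ and order $\log T$ if $x=\frac1{2q}$, and that it is bounded otherwise. Siu \cite{Siu} proved that in the first two cases $\beta_q(X_T)$ itself has this order with high probability, up to an arbitrary diverging factor. On the basis of simulations, he conjectured that $\beta_q(X_T)/E\beta_q(X_T)$ converges in distribution to a power law.

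Siu also took up a question of Weinberger about the homotopy type of $X_\infty$. He proved that $X_\infty$ is almost surely $q$-connected when $m\ge2q+2$ and $x\le\frac1{2q+2}$. For $m\ge 2q$ and $x>\frac1{2q+2}$, he determined when $\beta_q(X_\infty)$ is infinite. The homotopy type itself was left undetermined.

\subsection{Highlights of the Main Results}

We settle the conjecture and determine the homotopy type.

The convergence asserted by the conjecture is true, and it holds almost surely (Theorem~\ref{thm:limit}). When the Betti number diverges, the limit is a sum over the induced octahedral $(q-1)$-spheres of $X_\infty$. Each sphere is weighted by the product of the limiting rescaled degrees of its nodes.

The power law asserted by the conjecture is false for all parameters. The limit has tail $\exp(-\Theta(y^\gamma))$, where $\gamma=\max\{1,1/(2qx)\}$ (Theorem~\ref{thm:tail}). For $m=7$, $\delta=-5$ and $q=2$, the simulations in \cite{Siu} suggested a tail $y^{-2.51}$, whereas the true tail is $\exp(-\Theta(y^{9/8}))$. In dimension one, $\beta_1(X_T)/T$ tends to $m-1$, and we find the exact second-order term (Theorem~\ref{thm:one}).

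Theorem~\ref{thm:type} lists all homotopy types of $X_\infty$. It reveals a further phase transition. If $m\le3$ or $x\le 1/(2\lfloor m/2\rfloor)$, then $X_\infty$ is almost surely an infinite wedge of spheres of dimension $\lfloor m/2\rfloor$. Otherwise the homotopy type is random, and every finite complex allowed by connectivity and dimension can appear as a wedge summand.

\subsection{Intuition for the Results}

A new node is a cone over the complex spanned by its older neighbors. Trees in this complex do not affect homology in positive degrees, so the relevant part is its $2$-core. The $2$-core seen by node $t$ has at least $h$ nodes with probability $O(t^{-hx})$. The cheapest core that creates a $q$-dimensional hole is an octahedral sphere on $2q$ nodes, which explains the form of the limit.

To make that limit as large as $n^{2qx}$, one can suppress the attractiveness of about $n$ early nodes and so prolong the dominance of the first hubs. This costs $e^{-\Theta(n)}$, and we show that no mechanism is cheaper. Large cores occur only finitely often, so the high-dimensional topology of $X_\infty$ is fixed at a finite time. This is the source of the finite wedge summand.

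\subsection{Paper Outline}

Section~\ref{sec:lit} reviews related work. Sections~\ref{sec:setup} and~\ref{sec:main} contain the definitions and the main results, and Section~\ref{sec:prelim} collects preliminary facts. In Section~\ref{sec:inter} we prove one probabilistic and one topological intermediate result, from which the theorems are derived in Section~\ref{sec:proofs}. The preliminary facts are proved in Section~\ref{sec:facts}, and Section~\ref{sec:future} lists what remains open.

\section{Literature Review}\label{sec:lit}

The closest works are \cite{SSYH} and \cite{Siu}. The decomposition of Betti numbers along links, and the observation that cones over octahedra dominate, are due to \cite{SSYH}. The connectivity of $X_\infty$ was deduced in \cite{Siu} from a criterion of Barmak \cite{Farber}.

On the probabilistic side, we use the P\'olya urn representation of Berger, Borgs, Chayes and Saberi \cite{BBCS}. Limit laws for the degrees of fixed nodes are studied in \cite{PRR}, and expected subgraph counts in \cite{BR,GS}. Das and Ghosh \cite{DG} proved almost sure limits for the number of common neighbors of two fixed nodes, in a variant of the model. Dey and Terlov \cite{DT} found the limiting distributions of triangle counts. Triangles largely account for the second-order term of $\beta_1$, and the series in the first case of Theorem~\ref{thm:one} is, up to a constant factor, the one in their work. Stable limits for subgraph counts do occur in the related age-dependent random connection model \cite{HO}. Our way of bounding high moments, by conditioning on the presence of several subgraphs, comes from Janson, Oleszkiewicz and Ruci\'nski \cite{JOR}.

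On the topological side, the extremal role of the octahedron is due to Gal \cite{Gal} and Kahle \cite{Kahle}. Malen \cite{Malen} used nodes of small degree to reduce the dimension of random clique complexes. Aharoni, Chudnovsky and Kotlov \cite{ACK} proved that a triangulation of $S^{j-1}$ extends to the ball by adding vertices with at most $2j$ earlier neighbors each; see also \cite{ST}. Proposition~\ref{prop:subdiv} is a version of this idea for flag subdivisions of arbitrary complexes.

\section{Setup}\label{sec:setup}

Fix an integer $m\ge2$ and a real number $\delta>-m$. (For $m=1$ the graph is a tree.) Put $a=m+\delta$ and $b=2m+\delta$, so that $x=a/b$.

\begin{definition}[Preferential Attachment Graph and Complex]
The graph $G_1$ is the single node $1$, and $G_2$ has $m$ parallel edges from node $2$ to node $1$. To form $G_t$ from $G_{t-1}$, node $t$ sends $m$ edges in succession. Each chooses its head $v<t$ with probability proportional to $\deg(v)+\delta$, and degrees are updated after every edge. Let $G_\infty=\bigcup_tG_t$. For $T\le\infty$, let $X_T$ be the clique complex of the simple graph underlying $G_T$.
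\end{definition}

This is the model of \cite{Siu}. We use \emph{flag complex} as a synonym for clique complex, and we write $*$ for the join. Homology has coefficients in an arbitrary fixed field unless stated otherwise. The rational numbers give the usual Betti numbers.

\begin{definition}[Link and Core]
Let $N(t)$ be the set of neighbors of $t$ that are older than $t$, and let $L_t$ be the subcomplex of $X_{t-1}$ induced on $N(t)$. The \emph{core} of a finite flag complex is the subcomplex induced on the largest subgraph of minimum degree at least $2$; it may be empty. Let $\kappa_t\le m$ be the number of nodes in the core of $L_t$.
\end{definition}

The \emph{octahedron} $O^{q-1}$ is the join of $q$ two-point sets. It is a flag $(q-1)$-sphere on $2q$ nodes. Let $\cO_q$ be the family of node sets that induce a copy of $O^{q-1}$ in $X_\infty$. By Lemma~\ref{lem:weights} below, the limits
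\begin{equation}\label{eq:xi}
\xi_v=\lim_{T\to\infty}\frac{(1-x)\deg_{G_T}(v)}{m\,T^{1-x}}
\end{equation}
exist in $(0,\infty)$ almost surely. We write $\xi_S=\prod_{v\in S}\xi_v$ and $(m)_k=m!/(m-k)!$. The letters $c$ and $C$ stand for positive constants that depend only on $m,\delta,q$ and may change at each occurrence.

\section{Main Results}\label{sec:main}

If $m<2q$, then $\beta_q(X_T)=0$ identically \cite{SSYH}, so the first three theorems cover all nontrivial cases. For $q\ge 2$ put
\[
s_T=\sum_{t=1}^Tt^{-2qx},\qquad \theta=\min\{1,2qx\}.
\]
Thus $s_T\sim T^{1-2qx}/(1-2qx)$ if $x<\frac1{2q}$, and $s_T\sim\log T$ if $x=\frac1{2q}$. Otherwise $s_T$ converges.

\begin{theorem}\label{thm:limit}
Let $q\ge2$ and $m\ge2q$. There is a random variable $W_q$ with $0<EW_q<\infty$ such that
\[
\beta_q(X_T)/s_T\longrightarrow W_q\qquad\text{almost surely and in $L^p$ for every $p<\infty$.}
\]
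In particular, $\beta_q(X_T)/E\beta_q(X_T)\to W_q/EW_q$ in the same senses.
\begin{enumerate}
\item[(i)] If $x\le\frac1{2q}$, then $W_q=(m)_{2q}\sum_{O\in\cO_q}\xi_O$. This variable is almost surely positive, and its law has no atoms.
\item[(ii)] If $x>\frac1{2q}$, then almost surely $\beta_q(X_T)=\beta_q(X_\infty)$ for all large $T$.
\end{enumerate}
\end{theorem}

In case (i) the limit does not depend on the coefficient field. Since it has no atoms, the distribution functions converge in the Kolmogorov--Smirnov distance, which is the distance measured in the simulations of \cite{Siu}.

\begin{theorem}\label{thm:tail}
Let $q\ge2$ and $m\ge2q$. For all sufficiently large $y$,
\[
\exp(-Cy^{1/\theta})\le P(W_q>y)\le\exp(-cy^{1/\theta}).
\]
The upper bound also holds for $\beta_q(X_T)/s_T$, uniformly in $T$.
\end{theorem}

\begin{theorem}\label{thm:one}
Almost surely, as $T\to\infty$,
\[
(m-1)T-\beta_1(X_T)\sim
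\begin{cases}
\dfrac{m^2(m-1)x}{1-2x}\Big(\displaystyle\sum_{v\ge1}\xi_v^2\Big)\,T^{1-2x}\log T&\text{if }x<\frac12,\\[3mm]
\dfrac{m(m^2-1)}{48}\,(\log T)^3&\text{if }x=\frac12,\\[3mm]
\dfrac{m(m-1)a(a+1)(2ma+\delta)}{2b\delta^2}\,\log T&\text{if }x>\frac12.
\end{cases}
\]
In the first case the series converges almost surely.
\end{theorem}

\begin{remark}
For $q=1$ and $x<\frac12$, the first main theorem of \cite{Siu} states a deviation of order at most $\log T$, up to a diverging factor. Theorem~\ref{thm:one} shows that this must be corrected to $T^{1-2x}\log T$.
\end{remark}

Our last theorem concerns the infinite complex. Put
\[
d=\Big\lfloor\frac m2\Big\rfloor,\qquad r=\max\Big\{1,\ \min\Big\{d,\Big\lfloor\frac1{2x}\Big\rfloor\Big\}\Big\},
\]
and let $\mathcal Y$ be the class of finite $(r-1)$-connected CW complexes of dimension at most $d$.

\begin{theorem}\label{thm:type}
Almost surely there is a $Y\in\mathcal Y$ such that
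\begin{equation}\label{eq:type}
X_\infty\simeq Y\vee\bigvee_{i=1}^\infty S^r.
\end{equation}
Conversely, for every $Y\in\mathcal Y$, \eqref{eq:type} holds with positive probability.
\end{theorem}

\begin{corollary}\label{cor:type}
Almost surely $X_\infty$ is $(r-1)$-connected and not $r$-connected. In particular, it is not contractible.
\begin{enumerate}
\item[(i)] If $m\le3$ or $x\le\frac1{2d}$, then $X_\infty\simeq\bigvee_{i=1}^\infty S^d$ almost surely.
\item[(ii)] Otherwise the homotopy type is not almost surely constant. For every prime $p$, the group $H_r(X_\infty;\mathbb Z)$ has $p$-torsion with positive probability.
\item[(iii)] If $m\ge4$ and $x>\frac14$, then for every finitely presented group $\Gamma$, with positive probability $\pi_1(X_\infty)$ is the free product of $\Gamma$ with a free group of countably infinite rank.
\end{enumerate}
\end{corollary}

\section{Preliminaries}\label{sec:prelim}

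\subsection{The P\'olya Representation}

Let $\psi_1=1$, and let $\psi_j$, $j\ge2$, be independent with laws $\mathrm{Beta}(a,b_j)$, where $b_j=b(j-1)-m$. Note that $a+b_j=bj-2m\ge aj$. Set
\[
p_{t,v}=\psi_v\prod_{v<j<t}(1-\psi_j),\qquad 1\le v<t.
\]

\begin{theorem}[{\cite{BBCS}; \cite[Theorem 5.10]{vdH}}]\label{thm:polya}
Given $\psi=(\psi_j)$, let the edges $(t,\alpha)$, for $t\ge2$ and $1\le\alpha\le m$, choose their heads independently, with $(t,\alpha)$ choosing $v$ with probability $p_{t,v}$. The resulting graph on the first $T$ nodes has the law of $G_T$.
\end{theorem}

Since $G_T$ determines all earlier graphs, this describes the whole process, and we use this construction throughout. A \emph{labelled edge} is a triple $(t,\alpha,v)$, with tail $t$ and head $v$. We write $P_t$ and $E_t$ for probability and expectation given $\psi$ and $G_{t-1}$.

We use L\'evy's extension of the Borel--Cantelli lemma in the following form.

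\begin{lemma}\label{lem:levy}
Let $Y_t\ge0$ be a function of $\psi$ and $G_t$, and suppose that all $Y_t$ are bounded by one finite function of $\psi$. Then $\sum_{t\le T}Y_t\sim\sum_{t\le T}E_tY_t$ almost surely on the event that the latter sum diverges.
\end{lemma}

\begin{proof}
Given $\psi$, the difference of the two sums is a martingale whose predictable variation is at most a constant times $\sum_{t\le T}E_tY_t$. Apply the strong law for martingales \cite[Section 4.5]{Durrett}.
\end{proof}

\begin{lemma}\label{lem:weights}
Almost surely the limits $\xi_v=\lim_tt^xp_{t,v}$ exist in $(0,\infty)$ and satisfy \eqref{eq:xi}. Moreover:
\begin{enumerate}
\item[(i)] Almost surely $\xi_v\sim v^x\psi_v\to0$ as $v\to\infty$. Also $p_{t,v}\sim\xi_vt^{-x}$ uniformly in $v<t$, and $\max_vp_{t,v}\to0$, as $t\to\infty$.
\item[(ii)] For $k\le m$, almost surely and uniformly over the $k$-subsets $S$ of $\{1,\dots,t-1\}$,
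\[
P_t(S\subseteq N(t))\sim(m)_k\,\xi_S\,t^{-kx}.
\]
\item[(iii)] For $t>n\ge1$ we have $E\prod_{n<j<t}(1-\psi_j)\le C(n/t)^x$ and
\[
P\Big(\lim_{t\to\infty}t^x\prod_{n<j<t}(1-\psi_j)\ge cn^x\Big)\ge c.
\]
\end{enumerate}
\end{lemma}

The proof is in Section~\ref{sec:facts}. If $k\le m$ and $kx\le1$, then the last two lemmas show that almost surely, for every set $S$ of $k$ nodes,
\begin{equation}\label{eq:common}
\sum_{t\le T}\one[S\subseteq N(t)]\sim(m)_k\,\xi_S\sum_{t\le T}t^{-kx}\longrightarrow\infty.
\end{equation}
In particular, $S$ has infinitely many common neighbors, as was shown in \cite{Siu}.

\subsection{Links and Cells}

As in \cite{SSYH}, we apply the Mayer--Vietoris sequence to $X_t=X_{t-1}\cup(t*L_t)$. For $q\ge1$ it gives
\begin{multline}\label{eq:MV}
\beta_q(X_t)-\beta_q(X_{t-1})=\dim\ker\big(\tilde H_{q-1}(L_t)\to\tilde H_{q-1}(X_{t-1})\big)\\
-\rank\big(H_q(L_t)\to H_q(X_{t-1})\big).
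\end{multline}
It also shows that $H_q(X_{t-1})\to H_q(X_t)$ is injective whenever $H_q(L_t)=0$. Both terms in \eqref{eq:MV} are bounded by a constant, because $L_t$ has at most $m$ nodes.

The next two lemmas are proved in Section~\ref{sec:facts}. The first is a variant of results in \cite{Gal,Kahle,Malen}.

\begin{lemma}\label{lem:small}
Let $L$ be a nonempty finite flag complex.
\begin{enumerate}
\item[(i)] If $j\ge1$ and the core of $L$ has at most $2j+1$ nodes, then $L$ is homotopy equivalent to a finite CW complex of dimension at most $j-1$.
\item[(ii)] Let $q\ge2$, and suppose that the core of $L$ has at most $2q$ nodes. If the core is a copy of $O^{q-1}$, then its fundamental class is a basis of $H_{q-1}(L)$. Otherwise $H_{q-1}(L)=0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:cells}
For every $N\ge1$, the complex $X_\infty$ is homotopy equivalent to a CW complex obtained from $X_N$ by attaching, for each $t>N$, finitely many cells of dimension at most $\max\{1,\lfloor\kappa_t/2\rfloor\}$.
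\end{lemma}

\section{Proof Synopsis and Two Intermediate Results}\label{sec:inter}

The probabilistic input is a bound on the size of the core that remains valid after conditioning on many edges. Without conditioning, it shows that only octahedra matter in \eqref{eq:MV}, and that only finitely many cells have dimension above $r$. With conditioning, it bounds all moments of the Betti numbers at the correct rate. The topological input shows that the restriction to $m$ edges per node limits the homotopy type only through its dimension.

\begin{proposition}\label{prop:core}
Let $h\ge3$ and $k\ge1$. Let $\cP$ be a set of at most $k$ labelled edges with $P(\cP\subseteq G_\infty)>0$. If $t>k$ is not the tail of an edge of $\cP$, then
\[
P\big(\kappa_t\ge h\,\big|\,\cP\subseteq G_\infty,\ \psi_1,\dots,\psi_k\big)\le C(k/t)^{hx},
\]
where $C$ depends only on $m$ and $\delta$. In particular, $P(\kappa_t\ge h)\le Ct^{-hx}$.
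\end{proposition}

\begin{proof}
Write $P'$ and $E'$ for the conditional law and expectation. Put $\ell=m^2$, and let $\|\cdot\|$ be the norm of $L^\ell(P')$.

\emph{Step 1: the conditional environment.} Let $e_j$ count the edges of $\cP$ with head $j$. Let $o_j$ count those whose head is smaller than $j$ and whose tail is larger than $j$. Then $\sum_je_j\le k$ and $o_j\le k$, and
\[
P(\cP\subseteq G_\infty\mid\psi)=\prod_{j\ge2}\psi_j^{e_j}(1-\psi_j)^{o_j}.
\]
Hence under $P'$ the variables $\psi_j$, $j>k$, are independent with laws $\mathrm{Beta}(a+e_j,b_j+o_j)$. Given $\psi$, the edges $(u,\alpha)$ not specified by $\cP$ remain independent with their original laws. The formula for Beta moments gives, for $j>k$,
\[
\|\psi_j\|\le\frac{a+e_j+\ell}{aj},\qquad
\|1-\psi_j\|^\ell=\prod_{i=0}^{\ell-1}\Big(1-\frac{a+e_j}{a+e_j+b_j+o_j+i}\Big)\le\Big(1-\frac a{bj+k+\ell}\Big)^\ell.
\]
For $k\le v<u$, comparison with an integral gives
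\[
\sum_{v<j<u}\frac a{bj+k+\ell}\ge x\log\frac{bu+k+\ell}{b(v+1)+k+\ell}\ge x\log\frac uv-C.
\]
By independence, $\|\prod_{v<j<u}(1-\psi_j)\|\le C(v/u)^x$.

We merge the first $k$ nodes into one. For $u>k$ put
\[
\bar p_{u,k}=\sum_{v\le k}p_{u,v}=\prod_{k<j<u}(1-\psi_j),\qquad\bar p_{u,v}=p_{u,v}\quad(k<v<u).
\]
With $w_k=k^x$ and $w_v=(1+e_v)v^{x-1}$ for $v>k$, the estimates above yield
\begin{equation}\label{eq:pbar}
\|\bar p_{u,v}\|\le Cw_vu^{-x}\qquad(k\le v<u).
\end{equation}

\emph{Step 2: marked and free nodes.} Call a node \emph{marked} if it is at most $k$ or is an endpoint of an edge of $\cP$. Call it \emph{free} otherwise. At most $2k$ marked nodes exceed $k$, so
\begin{equation}\label{eq:marked}
\sum_{v\ge k\text{ marked}}w_v\le k^x+3k\cdot k^{x-1}=4k^x.
\end{equation}
Let $\rho=\min\{x,\frac12\}$, and note that $2\rho>x$. Suppose that $v<u$ and that at least one of $u,v$ is free, so that $u>k$. Then $p_{u,v}\le\bar p_{u,\max\{v,k\}}$, and we claim that
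\begin{equation}\label{eq:edge}
\|\bar p_{u,\max\{v,k\}}\|\le C\prod_{z\in\{u,v\}\text{ free}}(k/z)^\rho.
\end{equation}
If $v$ is marked, then \eqref{eq:pbar} and \eqref{eq:marked} give the bound $C(k/u)^x$. If $v$ is free, then \eqref{eq:pbar} gives $Cv^{x-1}u^{-x}\le C(uv)^{-\rho}$. Each of these implies \eqref{eq:edge}.

\emph{Step 3: the union bound.} If $\kappa_t\ge h$, then some graph $H$ with minimum degree at least $2$ and with $n$ vertices, $h\le n\le m$, has an embedding $\phi$ into $L_t$. Fix $H$ and the set $U$ of its vertices that are sent to free nodes. There are boundedly many choices for these.

Of the edges required for such an embedding, keep only the $n$ edges from $t$ and the images of the edges of $H$ that meet $U$. There are at most $\ell$ kept edges, and $\cP$ supplies none of them. Summing over their labels, we see that given $\psi$ they are all present with probability at most $C$ times the product of the corresponding numbers $p_{u,v}$.

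In the factors that come from $H$, replace $p_{u,v}$ by $\bar p_{u,\max\{v,k\}}$. These factors then depend on $\phi$ only through $\max\{\phi,k\}$. Dropping injectivity, we may therefore sum over the values $\phi(i)\le k$, which turns the factors $p_{t,\phi(i)}$ into $\bar p_{t,k}$. Now take the expectation $E'$, and apply H\"older's inequality with \eqref{eq:pbar} and \eqref{eq:edge}. Each vertex of $U$ lies on at least two kept edges of $H$. The total over all $\phi$ is thus at most
\[
C\Big(\sum_{v\ge k\text{ marked}}w_vt^{-x}\Big)^{n-|U|}\Big(\sum_{v>k}v^{x-1}t^{-x}(k/v)^{2\rho}\Big)^{|U|}\le C(k/t)^{nx},
\]
by \eqref{eq:marked} and $2\rho>x$. Since $n\ge h$ and $k<t$, the bound follows. For the last assertion take $\cP=\emptyset$ and $k=1$.
\end{proof}

\begin{corollary}\label{cor:moments}
For $q\ge2$ and all integers $n,T\ge1$, we have $E[\beta_q(X_T)^n]\le(Cn^\theta s_T)^n$.
\end{corollary}

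\begin{proof}
A \emph{witness at $t$} is a set of labelled edges of the following form: a simple graph on between $2q$ and $m$ nodes older than $t$, with minimum degree at least $2$, together with one edge from $t$ to each of these nodes. A witness has at most $m^2$ edges. The number of witnesses at $t$ contained in $G_\infty$ lies between $\one[\kappa_t\ge2q]$ and $C\one[\kappa_t\ge2q]$, because all out-degrees equal $m$. Let $V$ be the total number of these over $t\le T$. By \eqref{eq:MV} and Lemma~\ref{lem:small}(i), $\beta_q(X_T)\le CV$.

For $0\le j<n$,
\[
EV^{j+1}=\sum_{F_1,\dots,F_j}P(\cP\subseteq G_\infty)\,E[V\mid\cP\subseteq G_\infty],\qquad\cP=F_1\cup\dots\cup F_j,
\]
where each $F_i$ ranges over the witnesses at times up to $T$. Take $k=m^2n$. Proposition~\ref{prop:core} applies to all but at most $2k$ values of $t$, so
\[
E[V\mid\cP\subseteq G_\infty]\le C\sum_{t\le T}\min\{1,(k/t)^{2qx}\}.
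\]
The sum is at most $k^{2qx}s_T$ if $2qx\le1$, and at most $Ck\le Cks_T$ otherwise. Hence $EV^{j+1}\le Cn^\theta s_T\,EV^j$, and the claim follows by iteration.
\end{proof}

\begin{proposition}\label{prop:subdiv}
Let $K$ be a finite flag complex of dimension at most $j$, and let $\mathcal E$ be a set of its edges. Then $K$ has a flag subdivision $K'$ with the following properties.
\begin{enumerate}
\item[(a)] Simplices of $K$ that contain no edge of $\mathcal E$ are not subdivided. Two vertices of $K$ are adjacent in $K'$ exactly when they span an edge of $K$ outside $\mathcal E$.
\item[(b)] The new vertices can be listed so that each has between $2$ and $2j$ neighbors among the vertices of $K$ and the new vertices listed before it.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $j$. For $j=0$ there are no edges. For $j\ge1$ it suffices to treat a single edge $uv$ and then repeat. Indeed, by (a), a later step changes no adjacency between existing vertices except that it removes an edge of $\mathcal E$. It therefore preserves (b) for the vertices already listed.

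Let $M$ be the link of $uv$, which may be empty. Since $K$ is flag, $M$ is the subcomplex induced on the common neighbors of $u$ and $v$. The cone $z*M$ is a flag complex of dimension at most $j-1$. Apply the induction hypothesis to this cone and the set of edges containing $z$. We obtain a flag subdivision $D$ of the cone that contains $M$ as an induced subcomplex. List the vertices of $D$ outside $M$, starting with $z$, which has no neighbor in $M$. Each of them has at most $2(j-1)$ neighbors that lie in $M$ or are listed earlier.

Let $B$ be the complex consisting of the two isolated points $u$ and $v$. Form $K'$ by replacing the closed star of $uv$ with $B*D$. This amounts to subdividing $uv$ at $z$ and then refining $B*z*M$ without changing $B*M$. So $K'$ is a subdivision of $K$ satisfying (a). Each new vertex gains exactly the two neighbors $u$ and $v$, which gives (b).

It remains to see that $K'$ is flag. A clique of old vertices is a simplex of $K$ not containing $uv$. A clique with a new vertex consists of a clique of $D$ and at most one of $u,v$. Both are simplices of $K'$.
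\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}

\subsection{Betti Numbers}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Suppose first that $x>\frac1{2q}$. By Proposition~\ref{prop:core} and the Borel--Cantelli lemma, $\kappa_t<2q$ for all large $t$. For these $t$, Lemma~\ref{lem:small}(i) gives $H_q(L_t)=H_{q-1}(L_t)=0$, so $H_q(X_{t-1})\to H_q(X_t)$ is an isomorphism. Homology commutes with increasing unions, so (ii) follows.

Now let $x\le\frac1{2q}$, and put $\Lambda=\sum_{O\in\cO_q}\xi_O$.

\emph{The series is positive and finite.} Suppose that $X_\infty$ contains an induced $O^{j-1}$ with $0\le j<q$, where $O^{-1}$ is empty. By \eqref{eq:common}, its nodes have infinitely many common neighbors. Among any $m+2$ of these, the youngest is not adjacent to all the others. Two nonadjacent common neighbors extend the sphere to an induced $O^j$. By induction $\cO_q\neq\emptyset$, so $\Lambda>0$.

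Let $Y_t$ be the number of $O\in\cO_q$ contained in $N(t)$. By Lemma~\ref{lem:weights}(ii),
\begin{equation}\label{eq:comp}
t^{2qx}E_tY_t\longrightarrow(m)_{2q}\Lambda\qquad\text{almost surely}.
\end{equation}
Since $Y_t\le C\one[\kappa_t\ge2q]$, Fatou's lemma and Proposition~\ref{prop:core} give $E\Lambda<\infty$.

\emph{Almost sure convergence.} Let $J_t=\one[\kappa_t\ge2q+1]$. Proposition~\ref{prop:core} gives $\sum_tEJ_t/s_t\le C\sum_tt^{-1-x}<\infty$. By Kronecker's lemma, $\sum_{t\le T}J_t=o(s_T)$ almost surely.

Suppose that $J_t=0$. Every octahedron $O^{q-1}$ in $L_t$ lies in the core, so $Y_t\in\{0,1\}$. By Lemma~\ref{lem:small}, $H_q(L_t)=0$ and $\dim H_{q-1}(L_t)=Y_t$. The increment \eqref{eq:MV} therefore lies between $0$ and $Y_t$. It equals $1$ if $N(t)$ contains an $O\in\cO_q$ that also lies in $N(t')$ for some $t'<t$, because $O$ then bounds a cone in $X_{t-1}$. Hence, for every finite $\mathcal A\subseteq\cO_q$,
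\[
\sum_{O\in\mathcal A}\sum_{t\le T}\one[O\subseteq N(t)]-|\mathcal A|-C\sum_{t\le T}J_t\ \le\ \beta_q(X_T)\ \le\ \sum_{t\le T}Y_t+C\sum_{t\le T}J_t.
\]
Divide by $s_T$. The right side tends to $(m)_{2q}\Lambda$ by \eqref{eq:comp} and Lemma~\ref{lem:levy}. The left side tends to $(m)_{2q}\sum_{O\in\mathcal A}\xi_O$ by \eqref{eq:common}. Letting $\mathcal A$ increase to $\cO_q$ proves the convergence.

\emph{There are no atoms.} Fix $y$, a set $S=\{v_1,\dots,v_{2q-2}\}$ of nodes and a node $z\notin S$. Let $A$ be the event that $S$ induces $O^{q-2}$ and that $z$ is adjacent to all of $S$. Countably many such events cover $\{\cO_q\ne\emptyset\}$. It therefore suffices to show that $F=A\cap\{\Lambda=y\}$ has probability zero. We regard $F$ as a set of pairs $(\psi,G_\infty)$, with the $\xi_v$ determined by $\psi$.

For large $n$, let $U$ be an independent uniform element of $\{n+1,\dots,2n\}$. Form $G'$ from $G_\infty$ by redirecting the edge $(U,i)$ to $v_i$ for each $i\le2q-2$. Let $A_u$ be the event that $(u,i)$ has head $v_i$ in $G_\infty$ for all these $i$, and let $\pi_u=P(A_u\mid\psi)\sim\xi_Su^{-(2q-2)x}$. The law of $(\psi,G')$ has density
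\[
\frac1n\sum_{n<u\le2n}\frac{\one_{A_u}}{\pi_u}
\]
with respect to the law of $(\psi,G_\infty)$. Given $\psi$, this density has mean $1$ and variance $O(n^{(2q-2)x-1})=o(1)$. So the total variation distance between the two laws tends to $0$.

Approximate $F$ by an event $F_k$ determined by $\psi$ and $G_k$. For $n\ge k$, either both pairs lie in $F_k$ or neither does. Hence
\[
P\big((\psi,G_\infty)\in F,\ (\psi,G')\notin F\big)\le2P(F\triangle F_k)+o(1).
\]
Letting $k\to\infty$ shows that the left side tends to $0$ as $n\to\infty$.

On the other hand, $U$ is not adjacent to $z$ with probability tending to $1$. On $A$, the set $S\cup\{z,U\}$ then induces an octahedron in $G'$. Octahedra that avoid $U$ are unaffected by the redirection. So the value $\Lambda'$ of the series for $G'$ satisfies
\[
\Lambda'-\Lambda\ge\xi_U\xi_z\xi_S-\Lambda_U,\qquad\text{where }\Lambda_u=\sum_{O\in\cO_q,\ u\in O}\xi_O.
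\]
Since $\sum_u\Lambda_u=2q\Lambda$, the variables $n\Lambda_U$ are tight. Since $\xi_u\sim u^x\psi_u$ and $u\psi_u$ converges in law to a Gamma variable, $n\xi_U\to\infty$ in probability. Thus $P(A\cap\{\Lambda'\le\Lambda\})\to0$. Together with the previous paragraph, this forces $P(F)=0$.

\emph{Moments.} For every $x$, Corollary~\ref{cor:moments} upgrades almost sure convergence to convergence in each $L^p$. In case (ii), the inequality $EW_q>0$ follows from the lower bound of Theorem~\ref{thm:tail}, whose proof does not use it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
By Corollary~\ref{cor:moments} and Fatou's lemma, the $n$th moments of $\beta_q(X_T)/s_T$ and of $W_q$ are at most $(Cn^\theta)^n$. Markov's inequality with $n=\lfloor(y/(eC))^{1/\theta}\rfloor$ gives the upper bounds.

For the lower bound, let $0<\varepsilon\le\frac12$ and $n\ge8q$. Put $O=\{1,\dots,2q\}$ and $I=\{2q+1,\dots,n\}$. Let $A_n$ be the event that:
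\begin{itemize}
\item $\frac13\le\psi_j\le\frac12$ for $2\le j\le2q$, and $\psi_j\le\varepsilon/n$ for $j\in I$;
\item $O$ induces the octahedron whose nonadjacent pairs are $\{i,i+q\}$, and $N(t)=O$ for all $t\in I$.
\end{itemize}
For $j\in I$, the density of $\psi_j$ at a point $s\le1/(2n)$ is at least $cj^as^{a-1}$. Hence $P(\psi_j\le\varepsilon/n)\ge c(\varepsilon j/n)^a$. Since $n!\ge(n/e)^n$, the first condition has probability at least $(c\varepsilon^a)^n$. Under that condition, $p_{t,v}\ge c$ whenever $v\in O$ and $v<t\le n+1$. The second condition is feasible, since it gives every node after the first between $1$ and $2q\le m$ older neighbors. Its conditional probability is thus at least $c^{mn}$. Altogether,
\begin{equation}\label{eq:cost}
P(A_n)\ge(c\varepsilon^a)^n.
\end{equation}
The variables $\psi_j$ with $j>n$ are independent of $(\psi_1,\dots,\psi_n,G_n)$, which determines $A_n$.

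\emph{The case $2qx\le1$.} Take $\varepsilon=\frac12$. For $v\in O$,
\[
\xi_v=p_{n+1,v}\lim_{t\to\infty}t^x\prod_{n<j<t}(1-\psi_j).
\]
By Lemma~\ref{lem:weights}(iii), given $A_n$ we have $W_q\ge\xi_O\ge cn^{2qx}$ with probability at least $c$. Choosing $n$ of order $y^{1/(2qx)}$ in \eqref{eq:cost} proves the bound.

\emph{The case $2qx>1$.} On $A_n$ we have $X_n=O*I$, with no edges inside $I$. We show that many of the $q$-cycles of this join are never filled. Call $t>n$ \emph{dangerous} if $\kappa_t\ge2q+1$ and $N(t)\cap I\ne\emptyset$.

Apply Proposition~\ref{prop:core} with $k=mn$ and with $\cP$ the set of labelled edges of $G_n$. It gives $P(\kappa_t\ge2q+1\mid A_n)\le C(n/t)^{(2q+1)x}$ for $t>mn$, and this bound is trivial for $n<t\le mn$. By Lemma~\ref{lem:weights}(iii), $P(N(t)\cap I\neq\emptyset\mid A_n)\le C\varepsilon(n/t)^x$. Neither constant depends on $\varepsilon$. The conditional mean number of dangerous nodes is therefore at most
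\[
Cn\int_1^\infty\min\{\varepsilon s^{-x},s^{-(2q+1)x}\}\,ds.
\]
By dominated convergence, we can fix $\varepsilon$ so that this is at most $n/(8m)$. With conditional probability at least $\frac12$, there are then at most $n/(4m)$ dangerous nodes. In that case at least $n-2q-n/4\ge n/2$ nodes of $I$ have no dangerous neighbor. Call these nodes \emph{safe}.

Let $z$ be safe, and let $K_z$ be its link in $X_\infty$. This link is built from $O$ by adding the neighbors $t>n$ of $z$ in order, each as a cone over $\lk_{L_t}(z)$. If $H_{q-1}(\lk_{L_t}(z))\neq0$, then the core of $\lk_{L_t}(z)$ has at least $2q$ nodes by Lemma~\ref{lem:small}(i). Adding $z$ to this core shows that $\kappa_t\ge2q+1$, so $t$ would be dangerous. Hence all these homology groups vanish. By Mayer--Vietoris, the fundamental cycle $o$ of $O$ is nonzero in $H_{q-1}(K_z)$.

Fix a safe node $z_0$, and consider the $q$-cycles $z*o-z_0*o$ for safe $z\ne z_0$. Write $X_\infty$ as the union of the star of $z$ and the subcomplex $X_\infty-z$ induced on the other nodes. The connecting map $H_q(X_\infty)\to H_{q-1}(K_z)$ sends the cycle indexed by $z$ to $\pm[o]\neq0$. It sends the other cycles to $0$, because they avoid $z$. So these cycles are independent in $H_q(X_\infty)$, and
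\[
P\big(\beta_q(X_\infty)\ge n/2-1\big)\ge\tfrac12P(A_n).
\]
Here $W_q$ is a constant multiple of $\beta_q(X_\infty)$. Choosing $n$ of order $y$ in \eqref{eq:cost} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $Y_t$ be the sum of $m-|N(t)|$ and the number of edges of $L_t$. If $\kappa_t=0$, then $L_t$ is a forest. Since $X_{t-1}$ is connected, \eqref{eq:MV} then gives $\beta_1(X_t)-\beta_1(X_{t-1})=m-1-Y_t$. A nonempty core has at least three nodes, so
\[
(m-1)T-\beta_1(X_T)=\sum_{t\le T}Y_t+O\Big(1+\sum_{t\le T}\one[\kappa_t\ge3]\Big).
\]
By Proposition~\ref{prop:core}, the error is almost surely bounded if $x\ge\frac12$. If $x<\frac12$, it is $o(T^{1-2x})$ by Kronecker's lemma.

Put $Q_t=\sum_{v\le t}\xi_v^2$, and let $M_t$ be the sum of $\xi_u\xi_v$ over the edges $uv$ of $X_t$. We have
\[
E_t(m-|N(t)|)=\sum_{v<t}\big(mp_{t,v}-1+(1-p_{t,v})^m\big)\sim\binom m2\sum_{v<t}p_{t,v}^2.
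\]
Lemma~\ref{lem:weights} therefore gives
\begin{equation}\label{eq:EY}
E_tY_t\sim m(m-1)\,t^{-2x}\big(\tfrac12Q_{t-1}+M_{t-1}\big).
\end{equation}
The increments $M_t-M_{t-1}=\xi_t\sum_{v\in N(t)}\xi_v$ are bounded by $m\sup_v\xi_v^2$. Their conditional means are asymptotic to $m\psi_tQ_{t-1}$.

The independent variables $v\psi_v$ and $(v\psi_v)^2$ have bounded variances. Their means tend to $x$ and to $\mu=a(a+1)/b^2$, respectively. By Kolmogorov's criterion, they obey the strong law with any weights $v^{\lambda-1}(\log v)^i$, where $\lambda\ge0$ and $i\in\{0,1\}$. If $x<\frac12$, then $\sum_vv^{2x}E\psi_v^2<\infty$, so $Q_\infty<\infty$. Using $\xi_v\sim v^x\psi_v$ and Lemma~\ref{lem:levy}, we obtain almost surely
\[
\begin{array}{lll}
Q_t\to Q_\infty,&M_t\sim mxQ_\infty\log t&\text{if }x<\frac12,\\[1mm]
Q_t\sim\mu\log t,&M_t\sim\frac14m\mu(\log t)^2&\text{if }x=\frac12,\\[1mm]
Q_t\sim\dfrac{\mu\,t^{2x-1}}{2x-1},\quad&M_t\sim\dfrac{mx\mu\,t^{2x-1}}{(2x-1)^2}\quad&\text{if }x>\frac12.
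\end{array}
\]
Insert these in \eqref{eq:EY}, sum over $t$, and apply Lemma~\ref{lem:levy} once more. The stated constants follow from $2x-1=\delta/b$ and, when $\delta=0$, from $\mu=(m+1)/(4m)$.
\end{proof}

\subsection{Homotopy Types}

\begin{proof}[Proof of Theorem~\ref{thm:type}]
We first show that the following hold almost surely:
\begin{enumerate}
\item[(A)] $X_\infty$ is $(r-1)$-connected;
\item[(B)] $\kappa_t\le2r+1$ for all but finitely many $t$;
\item[(C)] $H_r(X_\infty;\mathbb Q)$ is infinite-dimensional.
\end{enumerate}

Statement (A) is clear for $r=1$. For $r\ge2$ it is Siu's connectivity theorem, and we include a short proof. In this case $2r\le m$ and $2rx\le1$, so by \eqref{eq:common} any $2r$ nodes have a common neighbor. A map $S^i\to X_\infty$ with $i<r$ is homotopic to a simplicial map on a flag triangulation $K$ of $S^i$. Apply Proposition~\ref{prop:subdiv} to the cone over $K$ and the edges at its apex. Send the apex to any node. Then send each new vertex, in order, to a common neighbor of the images of its at most $2r$ earlier neighbors. Since $X_\infty$ is flag, this extends the map simplicially over the subdivided cone.

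Statement (B) is clear if $r=d$, since $\kappa_t\le m$. If $r<d$, then $(2r+2)x>1$, and (B) follows from Proposition~\ref{prop:core} and the Borel--Cantelli lemma.

By (B) and Lemma~\ref{lem:small}(i), the maps $H_r(X_{t-1})\to H_r(X_t)$ are eventually injective. Also $\beta_r(X_T)\to\infty$, by Theorem~\ref{thm:one} if $r=1$ and by Theorem~\ref{thm:limit}(i) if $r\ge2$. This proves (C).

\emph{The type has the stated form.} By Lemma~\ref{lem:cells} with $N=1$ and by (B), $X_\infty$ is homotopy equivalent to a countable CW complex $Z$ of dimension at most $d$ with finitely many cells of dimension above $r$. By (A), the $r$-skeleton of $Z$ is $(r-1)$-connected. Having dimension at most $r$, it is homotopy equivalent to a countable wedge of $r$-spheres. Replace the skeleton by this wedge and reattach the higher cells. By compactness, their attaching maps involve only finitely many of the spheres. These spheres, the base point and the higher cells form a complex $Y\in\mathcal Y$. The remaining spheres are wedge summands, and there are infinitely many of them by (C).

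\emph{Every such type occurs.} Let $Y\in\mathcal Y$. It is homotopy equivalent to a finite simplicial complex $K$ of dimension at most $d$ \cite[Theorem 2C.5]{Hatcher}. We may assume that $K$ has an edge and, after barycentric subdivision, that it is flag. Choose a spanning tree of $K$. Order the vertices so that each one after the first has exactly one earlier neighbor in the tree. Apply Proposition~\ref{prop:subdiv} to the edges outside the tree, and append the new vertices to the order. We get a flag complex $K'\simeq Y$ on $\{1,\dots,N\}$ in which every vertex after the first has between $1$ and $2d\le m$ earlier neighbors. Parallel edges are allowed in $G_N$, so $P(X_N=K')>0$.

We claim that
\begin{equation}\label{eq:good}
P\big(X_N=K'\text{ and }\kappa_t\le2r+1\text{ for all }t>N\big)>0.
\end{equation}
By (B), there are an $M>N$ and a labelled graph $g$ on $M$ nodes, inducing $K'$ on the first $N$, such that with positive probability $G_M=g$ and $\kappa_t\le2r+1$ for all $t>M$. Let $B$ be the event that the edges sent by the nodes after $M$, when added to $g$, produce $\kappa_t\le2r+1$ for all $t>M$. Given $\psi$, this event is independent of $G_M$. Moreover, $P(B\mid\psi)>0$ with positive probability.

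Form $g'$ from $g$ by redirecting, for each $N<t\le M$, all edges of $t$ to the head of its first edge. Since $P(G_M=g'\mid\psi)>0$ almost surely, the event $B\cap\{G_M=g'\}$ has positive probability. On this event $\kappa_t=0$ for $N<t\le M$. For $t>M$, passing from $g$ to $g'$ can only delete edges of $L_t$, which cannot enlarge its core. This proves \eqref{eq:good}.

On the event in \eqref{eq:good}, Lemma~\ref{lem:cells} gives $X_\infty\simeq Z$, where $Z$ is obtained from $K'$ by attaching countably many cells of dimension at most $r$. If $r=1$, contract a forest of new edges that joins each new vertex to $K'$ by a unique path. Since $K'$ is connected, this shows that $Z$ is homotopy equivalent to a wedge of $K'$ and circles.

If $r\ge2$, then both $K'$ and $Z$ are $(r-1)$-connected. With integer coefficients, the sequence
\[
0\to H_r(K')\to H_r(Z)\to H_r(Z,K')\to0
\]
is exact. Its last group is free, being a subgroup of the relative cellular $r$-chains. Lift a basis to $H_r(Z)$, and represent the lifts by spheres using the Hurewicz theorem. The resulting map $K'\vee\bigvee S^r\to Z$ is an isomorphism on homology in degree $r$. It is also one in all other degrees, by connectivity below $r$ and because no cells were added above $r$. Both spaces are simply connected, so the map is a homotopy equivalence \cite[Corollary 4.33]{Hatcher}.

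In either case (C) shows that there are infinitely many spheres, which proves \eqref{eq:type}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:type}]
The first assertion follows from \eqref{eq:type}. The hypothesis of (i) is equivalent to $r=d$, and then every member of $\mathcal Y$ is homotopy equivalent to a wedge of $d$-spheres. If $r<d$, then $\mathcal Y$ contains a point, and also the sphere $S^r$ with an $(r+1)$-cell attached by a map of degree $p$. This gives (ii). In (iii) we have $r=1<d$, and we take for $Y$ a presentation complex of $\Gamma$.
\end{proof}

\section{Proofs of Preliminary Facts}\label{sec:facts}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
We have $E\psi_j=x/j+O(j^{-2})$, and $E\psi_j^l=O(j^{-l})$ for each fixed $l$. Hence $(t/n)^x\prod_{n<j<t}E(1-\psi_j)$ converges as $t\to\infty$, and it lies between $c$ and $C$ for all $t>n\ge1$. The products
\[
\prod_{n<j<t}\frac{1-\psi_j}{E(1-\psi_j)}
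\]
form a martingale in $t$ with mean $1$ and second moment at most $\prod_j(1+Cj^{-2})\le C$. It converges almost surely and in $L^2$, and the Paley--Zygmund inequality gives (iii). Positivity of the limit is a tail event, so it has probability one.

Let $R_t=\prod_{2\le j\le t}(1-\psi_j)$. We have shown that $t^xR_t\to\zeta$ for some $\zeta\in(0,\infty)$. Since $p_{t,v}=\psi_vR_{t-1}/R_v$, it follows that
\[
\xi_v=\frac{\zeta\psi_v}{R_v}\sim v^x\psi_v,\qquad p_{t,v}=\frac{R_{t-1}}\zeta\,\xi_v.
\]
The moment bounds and the Borel--Cantelli lemma give $\psi_v=O(v^{\eta-1})$ almost surely for each $\eta>0$. So $\xi_v\to0$, and (i) follows. Lemma~\ref{lem:levy}, applied to the number of edges from $t$ to $v$, gives \eqref{eq:xi}. Finally, (ii) follows from (i) and
\[
(m)_k\Big(1-\sum_{v\in S}p_{t,v}\Big)^{m-k}\prod_{v\in S}p_{t,v}\le P_t(S\subseteq N(t))\le(m)_k\prod_{v\in S}p_{t,v}.\qedhere
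\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Deleting a node of degree one is a collapse, and deleting a node of degree zero removes an isolated point. So $L$ is homotopy equivalent to the disjoint union of its core and a finite set. It suffices to prove both parts when the stated bound applies to the number of all nodes of $L$.

For (i), use induction on $j$ and on the number of nodes. A flag complex on at most three nodes has contractible components, which settles $j=1$. Let $j\ge2$. If $L$ is a simplex, we are done. Otherwise, choose a node $v$ that is not adjacent to some other node. Its link has at most $2j-1$ nodes, so it is empty or equivalent to a complex of dimension at most $j-2$. The complex $L-v$ is equivalent to one of dimension at most $j-1$. Since $L$ is the mapping cone of the inclusion $\lk(v)\to L-v$, the claim follows.

For (ii), suppose that $L$ has at most $2q$ nodes and that $H_{q-1}(L)\neq0$. For each node $v$, part (i) gives $H_{q-1}(L-v)=0$. By Mayer--Vietoris, $\tilde H_{q-2}(\lk(v))\neq0$. This forces $v$ to have at least $2q-2$ neighbors, by (i) if $q\ge3$ and directly if $q=2$. No node is adjacent to all others, since $L$ is not a cone. So $L$ has $2q$ nodes, each with exactly one non-neighbor. That is, $L$ is a copy of $O^{q-1}$.
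\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cells}]
We construct nested finite CW complexes $Z_t$ and compatible homotopy equivalences $f_t:Z_t\to X_t$, starting from the identity of $Z_N=X_N$. Put $j=\max\{1,\lfloor\kappa_t/2\rfloor\}$. By Lemma~\ref{lem:small}(i), there is a homotopy equivalence $g:K\to L_t$, where $K$ is a finite CW complex of dimension at most $j-1$. Choose a cellular map $\varphi:K\to Z_{t-1}$ such that $f_{t-1}\varphi$ is homotopic to $g$ in $X_{t-1}$. Let $Z_t$ be the mapping cone of $\varphi$. Its new cells have dimension at most $j$. By the homotopy invariance of mapping cones, $f_{t-1}$ extends to a homotopy equivalence $f_t:Z_t\to X_t$.

Compact sets lie in finite subcomplexes, so the union of the maps $f_t$ is a weak homotopy equivalence. By Whitehead's theorem, it is a homotopy equivalence.
\end{proof}

\section{Future Directions}\label{sec:future}

Theorem~\ref{thm:tail} identifies the exponent of the tail, but its two constants do not match. We do not know whether $y^{-1/\theta}\log P(W_q>y)$ converges. We also do not know whether $W_q$ has a density when $x\le\frac1{2q}$, or how $\beta_q(X_T)$ fluctuates around $W_qs_T$.

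Theorem~\ref{thm:type} determines which homotopy types have positive probability, but not the values of these probabilities. Finally, we have kept $m$ fixed, as in \cite{Siu}. Weinberger's question is recorded in \cite{SSYH} with the number of edges per node allowed to grow slowly, and our results do not address that variant.

\end{document}
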